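\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newenvironment{steps}{\begin{enumerate}[label={\footnotesize(\arabic*.)},leftmargin=*,itemsep=2pt]}{\end{enumerate}}
\newenvironment{parts}{\begin{enumerate}[label={\upshape(\alph*)},itemsep=1pt]}{\end{enumerate}}
\newenvironment{summary}{\par\smallskip\noindent\footnotesize Summary.\ }{\par\smallskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Pow}{\mathfrak P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cl}[1]{\overline{#1}}
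\newcommand{\ph}{\varphi}
\DeclareMathOperator{\lev}{lev}

\title{On idempotent ultrafilters with trivial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in ZFC, which closed subsemigroups of $\beta\N\setminus\N$ contain infinitely many idempotents with only trivial sums; each of them contains $2^{\cc}$. In particular, these idempotents are dense among all idempotents and occur in the closure of the smallest ideal. The characterization holds in every countable group, and every uncountable group carries the largest possible number of uniform idempotents of this kind.
\end{abstract}

\section*{Introduction}

An idempotent $p\in\beta\N$ equals $(-k+p)+(k+p)$ for every $k\in\Z$. It has \emph{trivial sums} if it has no other decomposition into two nonprincipal ultrafilters; its maximal group is then a copy of $\Z$. The first examples, due to Hindman and Strauss \cite{HS95}, were certain strongly summable ultrafilters. Krautzberger \cite{Kra10} extended their theorem to all strongly summable ultrafilters with disjoint support. He asked whether the support condition can be dropped and whether other idempotents have trivial sums. Building on \cite{HPS98,HSS12}, Fern\'andez-Bret\'on \cite{FB16} proved the property for every strongly summable ultrafilter on every abelian group. Hindman and Jones \cite{HJ14} obtained analogues for free semigroups and free groups under Martin's Axiom.

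The existence of strongly summable ultrafilters is not provable in ZFC \cite{BH87}. The closest earlier result to ours is the theorem of Zelenyuk \cite{Zel20} that, in ZFC, every countably infinite group carries a nonprincipal idempotent with only trivial decompositions.\footnote{Our comparison is with the theorem as stated in the published abstract of \cite{Zel20}. We have not seen its proof and do not use it; the methods may overlap.}

We go from existence to a characterization. Call two nonprincipal ultrafilters on a countable group $G$ equivalent if they lie in a common left ideal $\beta G\,r$ with $r$ nonprincipal. Each class contains at most one idempotent with trivial decompositions. Our main result, Theorem~\ref{thm:main}, says that this is the only obstruction to having many: \emph{every closed subsemigroup that meets infinitely many classes contains $2^{\cc}$ of them.} It follows that every IP set belongs to an idempotent with trivial sums. It also follows that all members of such an idempotent can be piecewise syndetic and of positive upper density. Finally, Theorem~\ref{thm:uniform} gives $2^{2^\kappa}$ uniform examples on every group of uncountable cardinality $\kappa$, regular or singular.

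The first part of the paper constructs idempotents on free semigroups, and the second transfers them to groups. As in \cite{Kra10}, proofs are divided into numbered steps, and the longer ones are preceded by a summary.

\section{Preliminaries}

We work in ZFC and use the terminology of \cite{HS}. For a set $S$, the space of ultrafilters on $S$ is $\beta S$, and $S^*=\beta S\setminus S$. The basic clopen sets are $\cl A=\{p\mid A\in p\}$. An ultrafilter on $S$ is \emph{uniform} if all its members have size $|S|$. A statement holds for \emph{$p$-most} $s$ if the set of $s$ satisfying it belongs to $p$.

If $S$ is a semigroup, put $s^{-1}A=\{t\mid st\in A\}$. The product on $\beta S$ is given by
\[
A\in qr\iff \text{for $q$-most $s$, for $r$-most $t$, } st\in A .
\]
A map and its continuous extension to ultrafilters have the same name. The extension of a homomorphism is a homomorphism, and a map that is injective on $A$ is injective on $\cl A$. Subsemigroups are nonempty, and $K(\beta S)$ is the smallest ideal of $\beta S$. We need two classical facts \cite[Theorem 2.5, Lemma 4.14]{HS}.

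\begin{Lemma}[Ellis--Numakura; Galvin]\label{lem:classical}
Every closed subsemigroup of $\beta S$ contains an idempotent. If $p$ is idempotent and $A\in p$, then $A^\star=\{s\in A\mid s^{-1}A\in p\}$ belongs to $p$, and so does $s^{-1}A^\star$ for each $s\in A^\star$.
\end{Lemma}

Throughout, $G$ is an infinite group with identity $1$. Then $G^*$ is a closed ideal of $\beta G$, and $\beta G\,r$ is the closure of the orbit $Gr$.

\begin{Proposition}\label{prop:groups}
Let $r,r'\in\beta G$.
\begin{parts}
\item If $g\in G\setminus\{1\}$, then $gr\ne r$ and $rg\neq r$.
\item If $G$ is countable and $\beta G\,r$ meets $\beta G\,r'$, then one of these sets includes the other.
\end{parts}
\end{Proposition}
\begin{proof}
A map without fixed points fixes no ultrafilter \cite[Theorem 3.34]{HS}, which gives (a). If the closures of two countable subsets of $\beta G$ meet, then one of the subsets meets the closure of the other \cite[Theorem 3.40]{HS}. Applied to $Gr$ and $Gr'$, this gives (b).
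\end{proof}

\begin{Definition}
An idempotent $p\in G^*$ has \emph{trivial products} (in additive notation, \emph{trivial sums}) if, whenever $q,r\in G^*$ and $qr=p$, there is $g\in G$ with $q=pg^{-1}$ and $r=gp$. We regard $\N^*$ as a subsemigroup of $\Z^*$.
\end{Definition}

For a set $D$ of \emph{letters}, $D^+$ is the semigroup of nonempty words $\langle x_1,\dots,x_k\rangle$ under concatenation. Letters are identified with words of length one, so $\beta D\subseteq\beta(D^+)$. Here one can ask for more than in a group.

\begin{Definition}
An idempotent $p\in\beta(D^+)$ is \emph{prime} if $q,r\in\beta(D^+)$ and $qr=p$ imply $q=r=p$.
\end{Definition}

\section{Open filters and linked families}

We will approximate idempotents by filters of the following kind. They are essentially the neighbourhood filters of left invariant topologies, cf.~\cite[Chapter 9]{HS}. A filter generated by a family of sets is allowed to be improper.

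\begin{Definition}
Let $\F$ be a filter on a semigroup $S$. A set $U\in\F$ is \emph{$\F$-open} if $w^{-1}U\in\F$ for every $w\in U$. The filter is \emph{open} if it is generated by $\F$-open sets. We write $\cl\F=\{p\in\beta S\mid\F\subseteq p\}$.
\end{Definition}

\begin{Proposition}\label{prop:open}
Let $\F$ be a filter on a semigroup $S$.
\begin{parts}
\item Finite intersections of $\F$-open sets are $\F$-open. If $U$ is $\F$-open and $w\in U$, then $w^{-1}U$ is $\F$-open.
\item An $\F$-open set is open for every larger filter. Hence the union of a chain of open filters is open.
\item If $\F$ is open and proper, then $\cl\F$ is a closed subsemigroup of $\beta S$.
\end{parts}
\end{Proposition}
\begin{proof}
Part (a) follows from $w^{-1}(U\cap U')=w^{-1}U\cap w^{-1}U'$ and $v^{-1}w^{-1}U=(wv)^{-1}U$, and (b) is immediate. If $q,r\in\cl\F$ and $U$ is $\F$-open, then $w^{-1}U\in r$ for all $w\in U$. So $U\in qr$, which proves (c).
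\end{proof}

The second tool is Kunen's independent linked family \cite{Kun80}, in the explicit form due to Simon (see \cite{vM84}). We write it for an arbitrary infinite cardinal $\kappa$, with functions in place of sets.

\begin{Definition}
Let
\[
I=\{(d,f)\mid d\in[\kappa]^{<\omega},\ f:\Pow(d)\to\Pow(\Pow(d))\},
\]
a set of size $\kappa$. For finite $d_0\subseteq\kappa$ let $I_{d_0}=\{(d,f)\in I\mid d_0\subseteq d\}$. An ultrafilter on $I$ is \emph{fine} if it contains every $I_{d_0}$.

For $\tau,\eta\subseteq\kappa$ define a map from $I$ to the disjoint union of $\omega$ and $I$ by
\[
\ell^\tau_\eta(d,f)=
\begin{cases}
|f(\tau\cap d)|&\text{if }\eta\cap d\in f(\tau\cap d),\\
(d,f)&\text{otherwise.}
\end{cases}
\]
For finite $\sigma\subseteq\Pow(\kappa)$ put
\[
C^\tau_\sigma=\bigl\{(d,f)\in I\bigm| f(\tau\cap d)=\{\eta\cap d\mid\eta\in\sigma\}\text{ and }|f(\tau\cap d)|=|\sigma|\bigr\}.
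\]
For $T\subseteq\Pow(\kappa)$, a \emph{$T$-box} is a set $\bigcap_{\tau\in J}C^\tau_{\sigma_\tau}$ with $J\subseteq T$ finite. The case $J=\emptyset$ gives $I$.
\end{Definition}

\begin{Proposition}\label{prop:linked}
These objects have the following properties.
\begin{parts}
\item If $\eta\in\sigma$, then $\ell^\tau_\eta$ is constant on $C^\tau_\sigma$. If $|\sigma|\ne|\sigma'|$, then $C^\tau_\sigma\cap C^\tau_{\sigma'}=\emptyset$.
\item Every box meets every $I_{d_0}$.
\item For every fine ultrafilter $v$ and every $\tau$ there is $\eta$ such that $\ell^\tau_\eta(v)$ is nonprincipal.
\end{parts}
\end{Proposition}
\begin{proof}\leavevmode
\begin{steps}
\item Part (a) is immediate from the definitions.
\item For (b), choose a finite $d\supseteq d_0$ on which distinct members of $J\cup\bigcup_{\tau\in J}\sigma_\tau$ have distinct traces. The required values $f(\tau\cap d)$, $\tau\in J$, can then be assigned independently.
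\item Suppose (c) fails. Since $v$ is nonprincipal, each $\ell^\tau_\eta$ takes a constant value $n_\eta\in\omega$ on a member of $v$. As $\Pow(\kappa)$ is uncountable, there are $n$ and distinct $\eta_0,\dots,\eta_n$ with $n_{\eta_j}=n$ for all $j$.
\item By fineness there is $(d,f)$ such that $\ell^\tau_{\eta_j}(d,f)=n$ for all $j$ and the sets $\eta_j\cap d$ are distinct. Then $f(\tau\cap d)$ has size $n$ and contains these $n+1$ sets, a contradiction.\qedhere
\end{steps}
\end{proof}

\section{Free semigroups have many prime idempotents}

The aim of this section is the following theorem. The existence of a prime idempotent over a countably infinite alphabet was proved under Martin's Axiom in \cite{HJ14}. For our application it is essential that the semigroup $N$ can be prescribed.

\begin{Theorem}[Prime idempotents]\label{thm:prime}
Let $|D|=\kappa\geq\omega$ and let $N$ be a closed subsemigroup of $\beta(D^+)$. Suppose that $D$ is partitioned into $\kappa$ sets $E_i$ such that $N$ meets each $\cl{E_i^+}$. Then $N$ contains $2^{2^\kappa}$ prime idempotents.
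\end{Theorem}

Fix these data for the rest of the section and index the partition by $I$. Let $h:D\to I$ take the value $i$ on $E_i$. For $B\subseteq I$ let $[B]=(h^{-1}[B])^+$. Then
\[
[B]\cap[B']=[B\cap B'],\qquad st\in[B]\iff s,t\in[B],
\]
and $N$ meets $\cl{[B]}$ whenever $B\neq\emptyset$. In particular, $[B]$ is open for every filter containing it.

\begin{Definition}
For $T\subseteq\Pow(\kappa)$, a filter $\F$ on $D^+$ is \emph{$T$-large} if $N$ meets $\cl{A\cap[B]}$ for every $A\in\F$ and every $T$-box $B$.
\end{Definition}

Large filters are proper. As in Kunen's construction of weak $P$-points \cite{Kun80}, which Brian \cite{Bri15} adapted to minimal left ideals, we enlarge a filter step by step and give up finitely many members of $T$ each time. Since the filter must stay open, the first kind of step does not choose between a set and its complement. It accepts or excludes a candidate for a set $A^\star$.

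\begin{Lemma}[Accepting or excluding]\label{lem:decide}
Let $\F$ be open and $T$-large, let $U\subseteq D^+$, and put $\mathcal U=\{U\}\cup\{w^{-1}U\mid w\in U\}$. There are a finite $J\subseteq T$ and an open, $(T\setminus J)$-large filter $\F'\supseteq\F$ such that either $U\in\F'$ or no ultrafilter in $N$ includes $\F'\cup\mathcal U$.
\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item The filter $\mathcal G$ generated by $\F\cup\mathcal U$ is open by Proposition~\ref{prop:open}. If it is $T$-large, take $\F'=\mathcal G$ and $J=\emptyset$.
\item Otherwise $N\cap\cl{A\cap[B]}=\emptyset$ for some $A\in\mathcal G$ and some $T$-box $B=\bigcap_{\tau\in J}C^\tau_{\sigma_\tau}$. Let $\F'$ be generated by $\F$ and $[B]$. This filter is open.
\item The intersection of $B$ with a $(T\setminus J)$-box is a $T$-box, so $\F'$ is $(T\setminus J)$-large.
\item An ultrafilter including $\F'\cup\mathcal U$ contains $A\cap[B]$, so it is not in $N$.\qedhere
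\end{steps}
\end{proof}

The second kind of step controls factorizations.

\begin{Definition}
A factorization $w=st$ in $D^+$ is a \emph{$(\tau,\eta)$-cut} if $\ell^\tau_\eta\circ h$ takes different values at the last letter of $s$ and the first letter of $t$. For $U\subseteq D^+$ put
\[
V^\tau_\eta(U)=\{w\in U\mid s,t\in U\text{ for every $(\tau,\eta)$-cut }w=st\}.
\]
\end{Definition}

\begin{Lemma}[Controlling cuts]\label{lem:cuts}
Let $\F$ be open and $T$-large, and let $\tau\in T$. Let $\F'$ be generated by all sets $V^\tau_\eta(U)$, where $\eta\subseteq\kappa$ and $U$ is $\F$-open. Then $\F'$ includes $\F$, is open, and is $(T\setminus\{\tau\})$-large.
\end{Lemma}
\begin{summary}
For finitely many $\eta$, the words over a suitable box have no cuts at all, which gives largeness. Openness holds because a word has only finitely many final segments.
\end{summary}
\begin{proof}\leavevmode
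\begin{steps}
\item The $\F$-open sets form a base of $\F$ and $V^\tau_\eta(U)\subseteq U$, so $\F\subseteq\F'$.
\item Given $\F$-open sets $U_1,\dots,U_n$ and $\sigma=\{\eta_1,\dots,\eta_n\}$, no word in $[C^\tau_\sigma]$ has a $(\tau,\eta_j)$-cut, by Proposition~\ref{prop:linked}(a). Thus, for every $(T\setminus\{\tau\})$-box $B$,
\[
\bigcap_{j}V^\tau_{\eta_j}(U_j)\cap[B]\ \supseteq\ \bigcap_jU_j\cap[C^\tau_\sigma\cap B].
\]
Since $C^\tau_\sigma\cap B$ is a $T$-box, this proves largeness.
\item To prove openness, let $U$ be $\F$-open and $w\in V^\tau_\eta(U)$. The set
\[
U'=U\cap\bigcap\{t^{-1}U\mid t\in U\text{ is a final segment of }w\}
\]
is $\F$-open; here $t=w$ is included. It suffices to show that $wv\in V^\tau_\eta(U)$ for every $v\in V^\tau_\eta(U')$.
\item We have $wv\in U$ because $v\in w^{-1}U$. A cut of $wv$ has one of three forms.
\begin{parts}
\item It is $s\cdot(tv)$ for a cut $w=st$. Then $s,t\in U$, and $tv\in U$ because $v\in U'$.
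\item It is $w\cdot v$. Both factors lie in $U$.
\item It is $(ws)\cdot t$ for a cut $v=st$. Then $s,t\in U'$, so $ws\in U$ and $t\in U$.\qedhere
\end{parts}
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]\leavevmode
\begin{steps}
\item Partition $\Pow(\kappa)$ into sets $T_0,T'$ of size $2^\kappa$. For each $\tau\in T'$ choose $\sigma_\tau\in\{\emptyset,\{\emptyset\}\}$. Let $\F_0$ be generated by all $[I_{d_0}]$ and all $[C^\tau_{\sigma_\tau}]$, $\tau\in T'$. It is open, and it is $T_0$-large by Proposition~\ref{prop:linked}(b).
\item There are $2^{2^\kappa}$ such choices. By Proposition~\ref{prop:linked}(a), no ultrafilter extends the filters of two different choices. So it suffices to find one prime idempotent in $N\cap\cl{\F_0}$.
\item Enumerate $\Pow(D^+)$ as $(U_\alpha)_{\alpha<2^\kappa}$. We construct increasing open filters $\F_\alpha$ and decreasing sets $T_\alpha$ such that $\F_\alpha$ is $T_\alpha$-large.
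\begin{parts}
\item To pass from $\alpha$ to $\alpha+1$, apply Lemma~\ref{lem:decide} to $U_\alpha$. Then apply Lemma~\ref{lem:cuts} with some remaining index $\tau_\alpha$.
\item At limits take the union of the filters and the intersection of the index sets. Openness and largeness are preserved.
\item Each successor step removes finitely many indices. Hence $|T_\alpha|=2^\kappa$ for all $\alpha<2^\kappa$, and $\tau_\alpha$ can always be chosen.
\end{parts}
\item The filter $\F=\bigcup_\alpha\F_\alpha$ is open, and $N$ meets $\cl A$ for each $A\in\F$. By compactness $N\cap\cl\F$ is nonempty, so it is a closed subsemigroup. Pick an idempotent $p$ in it.
\item We have $p=\F$. Indeed, let $A\in p$ and $A^\star=U_\alpha$. By Lemma~\ref{lem:classical}, $p$ rules out the second alternative of Lemma~\ref{lem:decide} at stage $\alpha$. So $A^\star\in\F$, and hence $A\in\F$.
\item Now suppose $qr=p$. Each $[I_{d_0}]$ belongs to $p$, and therefore to $r$. So the image $v$ of $r$ under $t\mapsto h(\text{first letter of }t)$ is fine.
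\item Let $A\in p$. Choose $\alpha$ and an $\F_\alpha$-open $U\subseteq A$, and put $\tau=\tau_\alpha$. Then $V^\tau_\eta(U)\in p$ for every $\eta$. By Proposition~\ref{prop:linked}(c), fix $\eta$ such that $\ell^\tau_\eta(v)$ is nonprincipal.
\item For each fixed $s$, the factorization $s\cdot t$ is then a $(\tau,\eta)$-cut for $r$-most $t$. Since $V^\tau_\eta(U)\in qr$, it follows that for $q$-most $s$ and $r$-most $t$ both $s$ and $t$ lie in $U$.
\item Thus $A\in q$ and $A\in r$. As $A\in p$ was arbitrary, $q=r=p$.\qedhere
\end{steps}
\end{proof}

\section{Components and trivial sums}

One more notion is needed to state the main result.

\begin{Definition}
Let $G$ be countable. For $u,v\in G^*$ write $u\sim v$ if $u,v\in\beta G\,r$ for some $r\in G^*$. By Proposition~\ref{prop:groups}(b) this is an equivalence relation. We call its classes the \emph{components} of $G^*$.
\end{Definition}

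Note that $xu\sim u$ for all $x\in\beta G$. There is also a simple test for inequivalence:
\begin{equation}\label{eq:test}
\text{if $A\in u$, $B\in v$ and $gA\cap B$ is finite for all $g\in G$, then $u\not\sim v$.}
\end{equation}
Indeed, if $u,v\in\beta G\,r$, then $A\in gr$ and $B\in g'r$ for some $g,g'\in G$. So $r$ contains the finite set $g^{-1}A\cap g'^{-1}B$ and is principal.

\begin{Theorem}[Trivial products in closed subsemigroups]\label{thm:main}
Let $G$ be a countably infinite group and $M$ a closed subsemigroup of $G^*$. The following are equivalent.
\begin{parts}
\item $M$ meets infinitely many components.
\item $M$ contains infinitely many idempotents with trivial products.
\item $M$ contains $2^{\cc}$ idempotents with trivial products.
\end{parts}
\end{Theorem}

We draw two consequences before giving the proof. For countable $G$, fix from now on finite symmetric sets $F_0\subseteq F_1\subseteq\cdots$ with $1\in F_0$ and union $G$.

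\begin{Corollary}\label{cor:dense}
Let $S$ be a subsemigroup of a countable group $G$, let $R$ be a closed right ideal of $\beta S$, and let $e\in R$ be a nonprincipal idempotent. Every countable family $\mathcal A\subseteq e$ is included in $2^{\cc}$ idempotents of $R$ with trivial products.
\end{Corollary}
\begin{proof}\leavevmode
\begin{steps}
\item Add $S$ and all cofinite subsets of $G$ to $\mathcal A$. Form $A^\star$ with respect to $e$. The countably many sets $A^\star$ and $g^{-1}A^\star$, for $A\in\mathcal A$ and $g\in A^\star$, generate an open filter $\F$ on $G$ with $\mathcal A\subseteq\F\subseteq e$. So $M=R\cap\cl\F$ is a closed subsemigroup of $G^*$.
\item Choose $x_n$ in the first $n$ generators of $\F$ and outside $F_n\{x_0,\dots,x_{n-1}\}$. If $gx_m=x_n$ with $m\neq n$, then $g\notin F_{\max(m,n)}$. For each $g$ this happens for only finitely many pairs.
\item Split $\{x_n\mid n\in\omega\}$ into infinitely many infinite sets, and take a nonprincipal ultrafilter $u_j$ on each. The $u_j$ lie in $\cl\F$ and are pairwise inequivalent by \eqref{eq:test}.
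\item Since $eu_j\in M$ and $eu_j\sim u_j$, Theorem~\ref{thm:main} applies.\qedhere
\end{steps}
\end{proof}

With $R=\beta\N$, every IP set (that is, every member of an idempotent) belongs to $2^{\cc}$ idempotents with trivial sums. With $R=\cl{K(\beta\N)}$, every central set belongs to $2^{\cc}$ such idempotents in the closure of the smallest ideal.

\begin{Corollary}\label{cor:large}
There are $2^{\cc}$ idempotents in $\beta\N$ with trivial sums all of whose members are piecewise syndetic and have positive upper asymptotic density.
\end{Corollary}
\begin{proof}\leavevmode
\begin{steps}
\item Let $\Delta$ be the set of ultrafilters on $\N$ containing no set of density zero. It is closed, and it is a left ideal because density is translation invariant. The closed ideal $\cl{K(\beta\N)}$ consists of the ultrafilters whose members are all piecewise syndetic \cite[Corollary 4.41, Theorem 4.44]{HS}. Put $M=\Delta\cap\cl{K(\beta\N)}$.
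\item Partition $\omega$ into infinite sets $P_j$, $j\in\omega$. The set $\bigcup_{n\in P_j}[4^n,2\cdot4^n]$ has positive upper density, so it belongs to some $u_j\in\Delta$. By \eqref{eq:test} the $u_j$ are pairwise inequivalent.
\item For any $e\in K(\beta\N)$ we have $e+u_j\in M$ and $e+u_j\sim u_j$. Apply Theorem~\ref{thm:main}.\qedhere
\end{steps}
\end{proof}

None of these idempotents is strongly summable. A strongly summable ultrafilter contains the set of finite sums of a sequence with $x_n>4\sum_{i<n}x_i$ (see \cite[Section 2]{Kra10}), and that set has density zero.

We begin the proof of Theorem~\ref{thm:main} with the obstruction.

\begin{Lemma}\label{lem:one}
Let $G$ be countable. Each component contains at most one idempotent with trivial products, and $K(\beta G)$ contains none.
\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Let $p$ have trivial products. If $r\in G^*$ and $p=qr$ with $q\in\beta G$, then $r\in Gp$, whether or not $q$ is principal.
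\item So if $p'\sim p$ also has trivial products, then $p'=gp$ for some $g\in G$. Idempotence of $p'$ gives $p\cdot(gp)=p$. Hence $p=pk^{-1}$ and $gp=kp$ for some $k\in G$. By Proposition~\ref{prop:groups}(a), $k=1$ and $p'=p$.
\item If $p$ lay in a minimal left ideal $L$, then $L=\beta G\,r$ for all $r\in L$, so $L=Gp$ by step (1). But $\beta G$ has no countably infinite closed subset \cite[Theorem 3.59]{HS}.\qedhere
\end{steps}
\end{proof}

Thus the closure of the smallest ideal cannot be replaced by the smallest ideal itself. Moreover, every finite number occurs when the conditions of Theorem~\ref{thm:main} fail. A minimal left ideal contains no idempotent with trivial products, and if $p_1,\dots,p_n$ are distinct such idempotents, then $\bigcup_j\beta G\,p_j$ contains exactly $n$.

For the main implication we map prime idempotents into the group. Given $D\subseteq G$, let
\[
\ph:D^+\to G,\qquad\langle x_1,\dots,x_k\rangle\mapsto x_1\cdots x_k,
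\]
and let $\ph$ take the value $1$ at the empty word. For $\rho\in\beta(D^+)$ and $A\subseteq D^+$, say that $g\in G$ \emph{sends $\rho$ into $A$} if $g\ph(w)\in\ph[A]$ for $\rho$-most $w$. Say that $\rho$ \emph{approaches} $p\in\beta(D^+)$ if for every $A\in p$ some $g$ sends $\rho$ into $A$. The next lemma holds for groups of any size.

\begin{Lemma}[Lifting products]\label{lem:lift}
Let $p\in\beta(D^+)$ be a prime idempotent, and let $\ph$ be injective on some $W\in p$. Suppose that for every nonprincipal $\rho\in\cl W$ approaching $p$ there is a word $a$, possibly empty, with the following properties.
\begin{parts}
\item For $\rho$-most $w$, the word $a$ is an initial segment of $w$, say $w=a\,c(w)$.
\item If $g$ sends $\rho$ into $W$, there is a word $a_g$, possibly empty, such that $\ph(a_g)=g\ph(a)$ and $a_g\,c(w)\in W$ for $\rho$-most $w$.
\end{parts}
Then $\ph(p)$ is an idempotent of $G^*$ with trivial products.
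\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Since $D^+$ has no idempotents, $p$ is nonprincipal. By injectivity, so is the idempotent $\ph(p)$.
\item Let $qr=\ph(p)$ with $q,r\in G^*$. Then $\ph[W]\in g_0r$ for some $g_0\in G$. Replacing $(q,r)$ by $(qg_0^{-1},g_0r)$ does not affect the conclusion. So we may assume $r=\ph(\rho)$ for a nonprincipal $\rho\in\cl W$.
\item For each $A\in p$ we have $\ph[A]\in qr$, so $q$-most $g$ send $\rho$ into $A$. In particular $\rho$ approaches $p$. Take $a$ as in the hypothesis and put $b=\ph(a)$.
\item As $\rho$ is nonprincipal, $c(w)$ is nonempty for $\rho$-most $w$. So $r'=c(\rho)$ lies in $\beta(D^+)$, and $r=b\,\ph(r')$.
\item For $q$-most $g$ the word $a_g$ is defined and $gb\neq1$, so $a_g$ is nonempty. Let $q'\in\beta(D^+)$ be the image of $q$ under $g\mapsto a_g$. Then $\ph(q')=qb$.
\item By (b), $W\in q'r'$. Also $\ph(q'r')=qr=\ph(p)$. Injectivity gives $q'r'=p$, so $q'=r'=p$. Hence $q=\ph(p)b^{-1}$ and $r=b\,\ph(p)$.\qedhere
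\end{steps}
\end{proof}

The next step is to find suitable letters.

\begin{Lemma}[Choosing the letters]\label{lem:letters}
Let $G$ be countable and let $M\subseteq G^*$ meet infinitely many components. Put $K_n=F_nF_n$. There are pairwise inequivalent $u_n\in M$ and sets $D_n\in u_n$ such that the sets $kD_n$, indexed by the pairs $(n,k)$ with $n\in\omega$ and $k\in K_n$, are pairwise disjoint and omit $1$.
\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Take an infinite set $Y\subseteq M$ of pairwise inequivalent points and an accumulation point $z\in G^*$ of $Y$. After deleting at most one point of $Y$, we have $Gy\cap\beta G\,z=\emptyset$ for all $y\in Y$.
\item We choose distinct $u_n\in Y$ and sets $D_n$ recursively, with the additional requirement $\cl{K_nD_n}\cap\beta G\,z=\emptyset$.
\item At stage $n$ let $E=\{1\}\cup\bigcup_{m<n}K_mD_m$. Then $E\notin kz$ for every $k\in G$, so $G\setminus K_n^{-1}E$ belongs to $z$. It therefore belongs to infinitely many members of $Y$. Let $u_n$ be one not chosen before.
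\item The finitely many points $ku_n$, $k\in K_n$, are distinct by Proposition~\ref{prop:groups}(a), and they lie outside the closed set $\cl E\cup\beta G\,z$. Choose pairwise disjoint sets $O_k\in ku_n$ whose closures miss that set. Put $D_n=\bigcap_{k\in K_n}k^{-1}O_k$.\qedhere
\end{steps}
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main}, fix a countable $G$, a closed subsemigroup $M$ meeting infinitely many components, and $u_n,D_n$ as in the lemma. Let $D=\bigcup_nD_n$. A letter $x\in D_n$ has \emph{level} $\lev(x)=n$. The following notion is modelled on the analysis of the compact semigroup generated by a right cancelable element in \cite[Section 8.5]{HS}.

\begin{Definition}
A word $w=\langle x_1,\dots,x_k\rangle$, possibly empty, is \emph{admissible} if its levels are strictly increasing and $x_1\cdots x_{j-1}\in F_{\lev(x_j)}$ for every $j$. For $m\in\omega$ we then write $w=w_{<m}w_{\ge m}$, where $w_{<m}$ consists of the letters of level less than $m$. Let $W$ be the set of nonempty admissible words.
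\end{Definition}

Initial segments of admissible words are admissible. The point of the definition is that a translation changes only the letters of low level.

\begin{Lemma}[Translating words]\label{lem:parse}
If $w,w'$ are admissible, $g\in F_m$ and $g\ph(w)=\ph(w')$, then
\[
w_{\geq m}=w'_{\geq m}\qquad\text{and}\qquad g\ph(w_{<m})=\ph(w'_{<m}).
\]
In particular, $\ph$ is injective on admissible words.
\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item We use induction on the total length of $w$ and $w'$. If neither has a letter of level at least $m$, there is nothing to prove. Otherwise, since $F_m$ is symmetric, we may assume $w=a\langle x\rangle$ with $n=\lev(x)\geq m$.
\item Then $\ph(w')=(g\ph(a))x$ with $g\ph(a)\in K_n$ and $x\in D_n$. So $\ph(w')\neq1$, and we can write $w'=a'\langle x'\rangle$. Here $\ph(a')\in K_{\lev(x')}$.
\item The disjointness in Lemma~\ref{lem:letters} gives $\lev(x')=n$ and $\ph(a')=g\ph(a)$, hence $x'=x$. Apply the induction hypothesis to $a$ and $a'$.
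\item Injectivity is the case $g=1$, $m=0$.\qedhere
\end{steps}
\end{proof}

\begin{Lemma}[A semigroup of words]\label{lem:N}
There are $2^{\cc}$ prime idempotents $p\in\beta(D^+)$ with the following properties.
\begin{parts}
\item $\ph(p)\in M$.
\item If $A\subseteq D$ and $\{n\mid A\notin u_n\}$ has density zero, then $A^+\in p$.
\item $W\in p$.
\end{parts}
\end{Lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Regard the $u_n$ as points of $\beta D\subseteq\beta(D^+)$. Let $X$ be the set of limits of $(u_n)$ along ultrafilters on $\omega$ that contain no set of density zero. Let $N$ be the smallest closed subsemigroup of $\beta(D^+)$ including $X$.
\item Partition $\omega$ into sets $P_j$, $j\in\omega$, of positive density. Each $E_j=\bigcup_{n\in P_j}D_n$ belongs to a member of $X$. By Theorem~\ref{thm:prime}, $N$ contains $2^{\cc}$ prime idempotents. We show that every $p\in N$ satisfies (a)--(c).
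\item The set $\ph^{-1}[M]$ is a closed subsemigroup including $X$. So is $\cl{A^+}$ for $A$ as in (b). This proves (a) and (b).
\item For finite $F\subseteq G$ and $m\in\omega$, let $W(F,m)$ consist of the words $\langle x_1,\dots,x_k\rangle\in D^+$ such that
\[
m\le\lev(x_1)<\dots<\lev(x_k)\quad\text{and}\quad Fx_1\cdots x_{j-1}\subseteq F_{\lev(x_j)}\text{ for all }j.
\]
This set contains all letters of sufficiently high level, so it belongs to every member of $X$.
\item If $w\in W(F,m)$ and $m'$ exceeds the levels in $w$, then $W(F\ph(w),m')\subseteq w^{-1}W(F,m)$. So these sets generate an open filter $\F$ with $X\subseteq\cl\F$. By Proposition~\ref{prop:open}(c), $N\subseteq\cl\F$. Since $W=W(\{1\},0)$, this proves (c).\qedhere
\end{steps}
\end{proof}

Property (b) lets $p$ avoid an infinite part of any infinite set of levels. It plays the role that specialness has in \cite{Kra10}.

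\begin{Lemma}[Trivial products]\label{lem:transfer}
If $p$ is as in Lemma~\ref{lem:N}, then $\ph(p)$ has trivial products.
\end{Lemma}
\begin{summary}
The low-level part of an ultrafilter approaching $p$ cannot involve infinitely many levels, since a translation removes only finitely many. It cannot be nonprincipal either, since its orbit closure would contain at most one $u_n$. So it is a single word, and Lemma~\ref{lem:lift} applies.
\end{summary}
\begin{proof}\leavevmode
\begin{steps}
\item Let $\rho\in\cl W$ approach $p$, and put
\[
L=\{n\mid\text{$\rho$-most words have a letter of level }n\}.
\]
\item The set $L$ is finite.
\begin{parts}
\item Otherwise take an infinite $L'\subseteq L$ of density zero, and put $A=\bigcup_{n\notin L'}D_n$. Then $W\cap A^+\in p$.
\item Choose $g$ sending $\rho$ into $W\cap A^+$, and then $n\in L'$ with $g\in F_n$.
\item For $\rho$-most $w$, the word $w$ has a letter of level $n$, and $g\ph(w)=\ph(w')$ for some $w'\in W\cap A^+$. By Lemma~\ref{lem:parse} that letter occurs in $w'$, contrary to the choice of $A$.
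\end{parts}
\item Fix $m_0$ above all members of $L$, and put $a(w)=w_{<m_0}$ and $c(w)=w_{\geq m_0}$. For each $m\geq m_0$, $\rho$-most words have no letter with level in $[m_0,m)$.
\item Suppose $g$ sends $\rho$ into a set $B\subseteq W$, and let $m\geq m_0$ satisfy $g\in F_m$. By step (3) and Lemma~\ref{lem:parse}, for $\rho$-most $w$ there is an admissible word $a'$, with all levels below $m$, such that
\begin{equation}\label{eq:shift}
\ph(a')=g\ph(a(w))\qquad\text{and}\qquad a'c(w)\in B.
\end{equation}
\item The image $r_0\in\beta G$ of $\rho$ under $w\mapsto\ph(a(w))$ is principal.
\begin{parts}
\item Otherwise the closed set $\beta G\,r_0$ contains $u_n$ for at most one $n$. Put $A_n=\emptyset$ for that $n$. For every other $n$ choose $A_n\in u_n$ with $A_n\subseteq D_n$ and $\cl{A_n}\cap\beta G\,r_0=\emptyset$.
\item With $A=\bigcup_nA_n$ we have $W\cap A^+\in p$. Choose $g$ sending $\rho$ into $B=W\cap A^+$, and $m$ as in step (4).
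\item The word $a'$ in \eqref{eq:shift} is empty or ends in a letter from some $A_n$ with $n<m$. Hence
\[
\{1\}\cup\bigcup_{n<m}F_nA_n\in gr_0 .
\]
\item Since $gr_0$ is nonprincipal, it contains $kA_n$ for some $n<m$ and $k\in F_n$. Then $k^{-1}gr_0\in\cl{A_n}\cap\beta G\,r_0$, a contradiction.
\end{parts}
\item As $\ph$ is injective on admissible words, $a(w)$ equals a fixed word $a$ for $\rho$-most $w$. For the same reason, if $g$ sends $\rho$ into $W$, then the word $a'$ in \eqref{eq:shift} equals a fixed word $a_g$ for $\rho$-most $w$. These are the hypotheses of Lemma~\ref{lem:lift}.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{steps}
\item Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:one}.
\item Assume (a). The $2^{\cc}$ idempotents of Lemma~\ref{lem:N} lie in $\cl W$, where $\ph$ is injective. Their images lie in $M$ and have trivial products by Lemma~\ref{lem:transfer}. Since $|\beta G|=2^{\cc}$, this proves (c).\qedhere
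\end{steps}
\end{proof}

We have not been able to settle the following.

\begin{Question}\leavevmode
\begin{itemize}
\item Is there an idempotent in $\beta\N$ with trivial sums all of whose members are central?
\item For uncountable $G$, which closed subsemigroups of $G^*$ contain infinitely many idempotents with trivial products? Does $\cl{K(\beta G)}$?
\end{itemize}
\end{Question}

We close with a sufficient condition for the second question. Strongly summable ultrafilters concentrate on countable sets, as do examples taken from countable subgroups. The idempotents below are uniform.

\begin{Theorem}[Uniform idempotents]\label{thm:uniform}
Every group $G$ of uncountable cardinality $\kappa$ carries $2^{2^\kappa}$ uniform idempotents with trivial products. They can be found in any closed subsemigroup $M$ of $\beta G$ that contains all uniform ultrafilters on some set $E\subseteq G$ of size $\kappa$.
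\end{Theorem}
\begin{summary}
Each letter is chosen outside the subgroup generated by the earlier ones, and only finitely many letters may precede it in a word. A translation can then change a word in only finitely many ways. This replaces Lemma~\ref{lem:parse}.
\end{summary}
\begin{proof}\leavevmode
\begin{steps}
\item For $\alpha<\kappa$ choose $x_\alpha\in E\setminus G_\alpha$, where $G_\alpha$ is the subgroup generated by $\{x_\gamma\mid\gamma<\alpha\}$. This is possible since $|G_\alpha|<\kappa$. Let $D=\{x_\alpha\mid\alpha<\kappa\}$, ordered by the indices.
\item Partition $D$ into $\kappa$ sets $E_i$ of size $\kappa$. Fix a map $F:D\to[D]^{<\omega}$ that maps each $E_i$ onto $[D]^{<\omega}$. For finite $H\subseteq D$ put
\[
D(H)=\{y\in D\mid H\subseteq F(y)\text{ and }x<y\text{ for all }x\in H\}.
\]
Now call $\langle y_1,\dots,y_k\rangle$ \emph{admissible} if $y_j\in D(\{y_1,\dots,y_{j-1}\})$ for all $j$, and let $W$ be the set of nonempty admissible words. Only finitely many admissible words end in a given letter.
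\item Call a pair $(s,s')$ of possibly empty admissible words \emph{reduced} if they do not end in the same letter. We claim that $\ph$ is injective on admissible words, and that for each $g\in G$ only finitely many reduced pairs satisfy $g\ph(s)=\ph(s')$.
\begin{parts}
\item Let $(s,s')$ be such a pair, not both words empty, and let $x_\gamma$ be the largest letter in either word. It ends one word and does not occur in the other. So
\[
g=\ph(s')\ph(s)^{-1}\in G_\gamma x_\gamma^{\pm1}G_\gamma\subseteq G_{\gamma+1}\setminus G_\gamma .
\]
\item In particular $g\neq1$. Injectivity follows by cancelling the longest common final segment of two admissible words with the same value.
\item Moreover $g$ determines $\gamma$. There are finitely many choices for the word ending in $x_\gamma$, and by injectivity this word, its position in the pair and $g$ determine the other word.
\end{parts}
\item Let $X\subseteq\beta D$ consist of the uniform ultrafilters containing every $D(H)$. Let $N$ be the smallest closed subsemigroup of $\beta(D^+)$ including $X$. We have $D(H)\cap D(H')=D(H\cup H')$ and $|D(H)\cap E_i|=\kappa$, so $X$ meets every $\cl{E_i}$. By Theorem~\ref{thm:prime}, $N$ contains $2^{2^\kappa}$ prime idempotents. Let $p$ be any of them.
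\item The closed subsemigroups $\ph^{-1}[M]$ and $\cl{(D\setminus L)^+}$, for $|L|<\kappa$, include $X$ and hence contain $p$.
\item The sets $W(H)=W\cap D(H)^+$ belong to every member of $X$. If $w\in W(H)$ has set of letters $H'$, then $W(H\cup H')\subseteq w^{-1}W(H)$. So these sets generate an open filter, and $W\in p$ by Proposition~\ref{prop:open}(c).
\item Fewer than $\kappa$ words involve fewer than $\kappa$ letters, so $p$ is uniform by step (5). By injectivity on $W$, the ultrafilters $\ph(p)\in M$ are uniform and distinct for distinct $p$. It remains to check the hypotheses of Lemma~\ref{lem:lift}. Let $\rho\in\cl W$ approach $p$.
\item Suppose $g$ sends $\rho$ into $W$. For $\rho$-most $w$ there is a unique $w'\in W$ with $g\ph(w)=\ph(w')$. Cancel their longest common final segment. By step (3), a single pair $(s_g,s_g')$ results for $\rho$-most $w$. Thus $g\ph(s_g)=\ph(s'_g)$, and for $\rho$-most $w$ there is a possibly empty word $t$ with
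\[
w=s_gt\qquad\text{and}\qquad w'=s_g't.
\]
\item Let $L$ be the set of letters $x$ such that $x$ occurs in $\rho$-most words. If $x<y$ are in $L$, then $x\in F(y)$. So $L$ has order type at most $\omega$, and $W\cap(D\setminus L)^+\in p$.
\item Choose $g_0$ sending $\rho$ into $W\cap(D\setminus L)^+$, and put $a=s_{g_0}$. By step (8), $\rho$-most words have the form $w=a\,c(w)$, where $c(w)$ has no letter from $L$. So every letter of $L$ occurs in $a$.
\item Let $g$ send $\rho$ into $W$. Both $s_g$ and $a$ are initial segments of $\rho$-most words, and all letters of $s_g$ lie in $L$. Admissible words have no repeated letters, so $a=s_gt_g$ for a possibly empty word $t_g$. Put $a_g=s_g't_g$. Then $\ph(a_g)=g\ph(a)$, and $a_g\,c(w)=w'\in W$ for $\rho$-most $w$. Lemma~\ref{lem:lift} completes the proof.\qedhere
\end{steps}
\end{proof}

\end{document}
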